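# Total Vortex Strength of Light with Fractional Orbital Angular Momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of fractional orbital angular momentum states (J. B. Götte et al., J. Mod. Opt. **54**, 1723 (2007)) is extended to an exact count of the net vortex charge in beams of finite width. For a paraxial Gaussian beam with any number of equal phase steps we determine this charge at every propagation distance. A rule previously inferred from numerical and experimental data is proved to hold outside an infinite sequence of planes, fixed by the complex zeros of the error functions, and to fail in each of these planes. We also treat the non-paraxial regime, where there are no such planes and the jumps of the charge are displaced.

## 1 Introduction

A light beam whose phase advances uniformly by $2\pi m$ around its axis carries an orbital angular momentum (OAM) of $m\hbar$ per photon and has a vortex of charge $m$ at its centre [1]. If the phase advances by $2\pi M$ with non-integer $M$, the field has a radial step, and on propagation it develops a pattern of vortices with integer charges. The signed sum of these charges in a transverse plane is the total vortex strength $Q$. Berry showed that for an incident plane wave $Q$ is the integer nearest to $M$ [2], and the predicted pattern has been observed [3]. Götte, Franke-Arnold, Zambrini and Barnett [4] constructed quantum states with fractional OAM from the theory of rotation angles [5]. They used these states to propagate a Gaussian beam numerically, with and without the paraxial approximation, and reported the nearest-integer count in the centre of the beam.

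The centre of a finite beam does not contain all of its vortices, however, and later reports on $Q$ disagree. Jumps have been placed just above every integer [6], on both sides of every even integer [7], and at a fractional part of 0.12 [8]. The strength has also been reported to change with distance [9]. The most complete proposal is that of Wen et al. [10], which includes the plates with $N$ ramps introduced by Gbur [11]. From paraxial computations and experiments they inferred a rule for $Q$ and concluded that it holds at all distances. We know of no proof of this rule. The difficulty is that the relevant vortices can lie arbitrarily far from the axis, where the OAM expansion cannot be truncated.

In this paper we sum that expansion at large radius and determine $Q$ analytically. For one step and $M>0$, a paraxial Gaussian beam has $Q$ equal to the odd integer nearest to $M$, as proposed in [7, 10], except in an infinite sequence of planes where $Q$ is larger. We give the positions of these planes, which do not depend on $M$, and the strength in each of them. The derivation covers every $N$. It also gives the non-paraxial strength for wide beams of any smooth, rapidly decreasing profile, together with the displacement of the jumps caused by a finite width or aperture. For even $N$ this displacement decreases only logarithmically.

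## 2 Fractional orbital angular momentum states

In the limit of an infinite state space, the state $|M(\alpha)\rangle$ of [4] has an angle wavefunction proportional to $e^{iM\phi}$ with one discontinuity. Its orientation does not affect $Q$, so we place it at $\phi=\pi$. We treat this state as the case $N=1$ of the wavefunction with $N$ ramps [11],

$$u(\phi)=e^{iM\phi}\quad(|\phi|<\pi/N),\qquad u(\phi+2\pi/N)=u(\phi).\tag{1}$$

A reflection reverses the signs of both $M$ and $Q$, so we take $M>0$. We write $\nu=M/N=m+\mu$, with integer part $m$ and fractional part $0<\mu<1$. The decomposition into integer OAM states is

$$u(\phi)=\sum_{j=-\infty}^{\infty}c_j\,e^{iNj\phi},\qquad c_j=\frac{(-1)^j\sin\pi\nu}{\pi(\nu-j)}.\tag{2}$$

The steps lie at $\alpha_l=(2l-1)\pi/N$ for $l=1,\dots,N$, and at each of them $u$ drops by $2i\sin\pi\nu$. For a smooth periodic function $f$, two integrations by parts therefore give

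$$\oint uf''\,d\phi=2\sin\pi\nu\sum_{l=1}^N\left[if'(\alpha_l)+Mf(\alpha_l)\right]-M^2\oint uf\,d\phi .\tag{3}$$

For even $N$ the steps form opposite pairs. We set $p=1$ for odd $N$ and $p=2$ for even $N$, so that $l=1,\dots,N/p$ labels the distinct diameters that carry a step. For an observation angle $\varphi$ we use the abbreviations

$$x_l=\cos(\alpha_l-\varphi),\qquad y_l=\sin(\alpha_l-\varphi).$$

### 2.1 Asymptotic angle wavefunction

We shall see in section 3 that the field far from the axis is governed by the function

$$H(\varphi)=\sum_{l=1}^N\left[\frac{y_l}{ix_l}+ML(x_l)\right]+\frac{J(\varphi)}{2\sin\pi\nu},\qquad J(\varphi)=-M^2\oint u(\phi)\,L(\cos(\phi-\varphi))\,d\phi .\tag{4}$$

Here $L(s)=\operatorname{Log}(2is)$ with the principal logarithm. The function $J$ is continuous, because it is the convolution of a bounded function with an integrable one.

To evaluate $H$ we introduce, for $0<t<1$, the smooth function

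$$\operatorname{Log}(1-t^2+2it\cos\chi)=-\sum_{n\ne0}\frac{(-it)^{|n|}}{|n|}e^{in\chi}.\tag{5}$$

As $t\to1$ it tends to $L(\cos\chi)$ in the mean, and also pointwise with its derivative wherever $\cos\chi\neq0$. We take it as $f$ in Eq. (3), with $\chi=\phi-\varphi$. The right-hand side then tends to $2H\sin\pi\nu$, and the left-hand side follows from Eq. (2):

$$H=\frac{\pi}{\sin\pi\nu}\sum_j c_j\,N|j|\,(-i)^{N|j|}e^{iNj\varphi}.\tag{6}$$

This series and those below are understood as Abel sums. Up to a constant, $H$ is the wavefunction obtained by applying $|\hat L_z|(-i)^{|\hat L_z|}$ to the fractional state, with $\hbar=1$. It is not normalisable, which reflects the divergent OAM variance noted in [4].

We now define $\theta\in[0,2\pi)$ by $e^{i\theta}=-(-i)^Ne^{iN\varphi}$. Then

$$\frac HN=\sum_{j=-\infty}^\infty\frac{je^{ij\theta}}{\nu-j}+\sum_{j=1}^\infty\left[1+(-1)^{Nj}\right]\frac{je^{-ij\theta}}{\nu+j}.$$

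In the first sum we write $j/(\nu-j)=\nu/(\nu-j)-1$. For $\theta\ne0$ the series $\sum_je^{ij\theta}$ has Abel sum zero, so by Eq. (2) the first sum equals $\pi\nu e^{i\nu(\theta-\pi)}/\sin\pi\nu$. The second sum becomes an integral on using $\sinh^{-2}v=4\sum_{j\ge1}je^{-2jv}$. We obtain

$$H=Ne^{i\nu\theta}\left[Ce^{-i\pi\mu}+S_{p\nu}(\theta/p)\right],\qquad C=\frac{\pi\nu}{\sin\pi\mu},\tag{7}$$

where

$$S_\lambda(\theta)=\int_0^\infty\frac{e^{-\lambda(\sigma+i\theta)}}{\sinh^2(\sigma+i\theta)}\,d\sigma .\tag{8}$$

The function $e^{i\lambda\theta}S_\lambda(\theta)$ has period $\pi$ and is conjugated by $\theta\to-\theta$. It follows that $H$ is conjugated by $\theta\to2\pi-\theta$.

### 2.2 Winding number of a fractional state

The poles of $H$ lie at the zeros of the $x_l$. These are the angles with $e^{i\theta}=\pm1$ for odd $N$, and with $e^{i\theta}=1$ for even $N$. We remove the poles by forming

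$$Z(\varphi)=H(\varphi)\prod_{l=1}^{N/p}ix_l .\tag{9}$$

At a zero of $x_l$ we have $ix_lH\to py_l=\pm p$, so $Z$ is continuous and non-zero there. Between the poles the product has constant phase.

We show next that $H$ has no zeros, and we calculate the increase $\Delta$ of its phase over $0<\theta<\pi$. By symmetry the increase over $\pi<\theta<2\pi$ is the same. As $\theta$ makes $N$ turns for one turn of $\varphi$, the winding number of $Z$ is $Q_0=N\Delta/\pi$.

We need three properties of $S_\lambda$ for $\lambda>0$, which are proved in Appendix A:

- **(i)** $\theta S_\lambda(\theta)\to-i$ as $\theta\to0^+$.
- **(ii)** $\operatorname{Im}S_\lambda<\pi\lambda/2$ on $(0,\pi/2]$.
- **(iii)** For non-integer $\lambda$ there is an angle $\theta_1\in(0,\pi/2)$ such that $\operatorname{Im}S_\lambda<0$ on $(0,\theta_1]$ and $|S_\lambda|<\pi\lambda/|\sin\pi\lambda|$ on $[\theta_1,\pi/2]$.

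For odd $N$ we write $H=NCe^{i\nu\theta-i\pi\mu}P(\theta)$. The symmetry of $S_\nu$ gives

$$P(\theta)=1+\frac{e^{i\pi\mu}S_\nu(\theta)}{C},\qquad P(\pi-\theta)=1+\frac{(-1)^m\,\overline{S_\nu(\theta)}}{C}.$$

We apply property (iii) on three intervals. On $(0,\theta_1]$ the number $e^{-i\pi\mu}P$ lies in the open lower half-plane. On $[\theta_1,\pi-\theta_1]$ the real part of $P$ is positive. On $[\pi-\theta_1,\pi)$ its imaginary part is non-zero.

Hence $P$ is never zero or negative, and its principal argument is continuous. By (i) this argument runs from $\pi\mu-\pi/2$ to $(-1)^m\pi/2$. Adding the increase $\pi\nu$ from the exponential gives $\Delta=\pi m+\pi[1+(-1)^m]/2$.

For even $N$ the bracket in Eq. (7) has imaginary part $-\pi\nu+\operatorname{Im}S_{2\nu}(\theta/2)$. By (ii) this is negative for $0<\theta\le\pi$. The argument of the bracket therefore stays in $(-\pi,0)$, and it starts at $-\pi/2$. At $\theta=\pi$ the function $H$ is real, so the argument ends at $-\pi\mu$. This gives $\Delta=\pi m+\pi/2$.

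In both cases $Z$ has no zeros, and its winding number is

$$Q_0=\begin{cases}N\left(2\lfloor\nu/2\rfloor+1\right)&N\text{ odd},\\[2pt] N\left(\lfloor\nu\rfloor+\tfrac12\right)&N\text{ even}.\end{cases}\tag{10}$$

## 3 Angular spectrum of a fractional beam

We write the field directly behind the plate as $g(r)u(\phi)$. The profile $g$ may be complex. We assume that it is smooth on $[0,\infty)$, that it and its derivatives decay faster than any power, and that $g(0)=1$. Lengths are measured in a fixed unit.

Both the paraxial and the non-paraxial problem will reduce to the angular spectrum

$$F(\kappa,\varphi)=\oint d\phi\;u(\phi)\int_0^\infty dr\;r\,g(r)\,e^{-i\kappa r\cos(\phi-\varphi)}.\tag{11}$$

If $F$ has no zero on the circle of radius $\kappa$, we denote its winding number on that circle by $n(\kappa)$.

To find $F$ for large $\kappa$, uniformly in $\varphi$, we introduce

$$W(s)=\int_0^\infty g(r)e^{-isr}dr,\qquad U(s)=\operatorname{Log}(2+2is)+\int_0^\infty\frac{e^{-r}-g(r)}{r}e^{-isr}dr .$$

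Then $U'=iW$, and the radial integral in Eq. (11) is $U''(s)$ with $s=\kappa\cos(\phi-\varphi)$. Integration by parts shows that, for large real $|s|$,

$$W=\frac1{is}+O(s^{-2}),\qquad U''=-\frac1{s^2}+O(|s|^{-3}),\qquad U=L(s)+O(|s|^{-1}).\tag{12}$$

The chain rule gives $\kappa^2U''(s)=\partial_\phi^2U(s)+D(s)$ with $D=s^2U''+sU'$. By Eq. (12), both $|D|$ and $|U-L|$ are bounded on the whole real line by a constant times $|s|^{-1/2}$. Their integrals over $\phi$ are therefore $O(\kappa^{-1/2})$.

We now apply Eq. (3) with $f=U(s)-\ln\kappa$ and combine opposite steps:

$$\kappa^2F=2p\sin\pi\nu\sum_{l=1}^{N/p}\Big\{\kappa y_lV(\kappa x_l)+M\left[Y(\kappa x_l)-\ln\kappa\right]\Big\}+J(\varphi)+O(\kappa^{-1/2}).\tag{13}$$

For odd $N$ we have $V=W$ and $Y=U$. For even $N$ we have

$$V(s)=\tfrac12[W(s)-W(-s)],\qquad Y(s)=\tfrac12[U(s)+U(-s)].$$

The error in Eq. (13) is uniform in $\varphi$ and for bounded $M$.

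The terms containing $V$ are the waves diffracted by the steps. They dominate in narrow strips at right angles to the steps, except near a real zero of $V$, where the logarithmic term decides the phase. We suppose that $\operatorname{Im}V'\ne0$ at every real zero, which we shall verify in each application. These zeros $s_j$ are then simple, and by Eq. (12) they are finite in number. With $\delta=M\ln\kappa/\kappa$ we define

$$E_l(\varphi)=\kappa\,\frac{V(\kappa x_l)}{\prod_j(\kappa x_l-s_j)}\prod_j\left[\kappa x_l-s_j-\frac{\delta\,y_l}{V'(s_j)}\right].\tag{14}$$

In Appendix B we prove that

$$\frac{\kappa^2F(\kappa,\varphi)}{2\sin\pi\nu\;\prod_{l=1}^{N/p}E_l(\varphi)}\longrightarrow Z(\varphi)\qquad(\kappa\to\infty),\tag{15}$$

uniformly in $\varphi$.

The winding number of $E_l$ can be read from Eq. (14). The quotient in front is a continuous function of $x_l$ without zeros. It does not wind, because $x_l$ moves back and forth along an interval. Each square bracket traces an ellipse, which encloses the origin once $\kappa>|s_j|$. The ellipse is traversed anticlockwise if $\operatorname{Im}[1/V'(s_j)]>0$ and clockwise otherwise.

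It follows that for all sufficiently large $\kappa$ the spectrum has no zeros, and

$$n(\kappa)=Q_0+\frac Np\sum_j\operatorname{sgn}\operatorname{Im}\frac1{V'(s_j)}.\tag{16}$$

The first term depends only on the fractional state. The radial profile enters only through the real zeros of $V$.

## 4 Vortex strength on propagation

Following Berry [2], we define the total vortex strength of a field $\Psi$ in the plane $z$ as

$$Q(z)=\lim_{\rho\to\infty}\frac1{2\pi}\oint\partial_\varphi\arg\Psi(\rho,\varphi,z)\,d\varphi .\tag{17}$$

We compare our results with the value proposed by Wen et al. [10], which for $M>0$ and non-integer $M/N$ is

$$Q_*=\begin{cases}N\left(2\lfloor M/2N\rfloor+1\right)&N\text{ odd},\\[2pt] N\lceil M/N\rceil&N\text{ even}.\end{cases}\tag{18}$$

### 4.1 Paraxial regime

As in [4] we take the incident beam to be $\exp(-r^2/2w_0^2)$, with wavenumber $k$ and Rayleigh range $z_R=kw_0^2$. The Fresnel integral for the propagated field is

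$$\psi(\rho,\varphi,z)=\frac{k}{2\pi iz}\,e^{ikz+ik\rho^2/2z}\,F(k\rho/z,\varphi),\tag{19}$$

where $F$ is calculated with the profile

$$g(r)=e^{-ar^2},\qquad a=\frac1{2w_0^2}-\frac{ik}{2z}.$$

The strength $Q(z)$ is therefore given by Eq. (16).

Integrating the derivative of $e^{-ar^2-isr}$ over $r$ gives $2iaW'+isW=1$. The function $-W(-s)$ obeys the same equation, and hence so does $V$. At any zero of $V$ we thus have

$$\frac1{V'(s_j)}=2ia,\qquad\operatorname{Im}\frac1{V'(s_j)}=\frac1{w_0^2}>0 .\tag{20}$$

Every real zero contributes with a positive sign, and it remains to count these zeros. With $\xi=is/(2\sqrt a)$,

$$V(s)=\frac12\sqrt{\frac\pi a}\;e^{\xi^2}\times\begin{cases}\operatorname{erfc}\xi&N\text{ odd},\\ -\operatorname{erf}\xi&N\text{ even}.\end{cases}$$

For $s>0$ the variable $\xi$ runs along the ray $\arg\xi=\pi/2+\tfrac12\arctan(z_R/z)$. For $s<0$ it runs along the opposite ray.

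Both error functions have infinitely many zeros in the sector $\pi/2<\arg\xi<3\pi/4$, with arguments tending to $3\pi/4$. The function erfc has no zeros with $\operatorname{Re}\xi\ge0$ [12]. Let $\xi_1,\xi_2,\dots$ be the zeros of the relevant function in this sector. The ray passes through $\xi_j$ at exactly one distance,

$$z_j=z_R\,\frac{\operatorname{Re}(\xi_j^2)}{\operatorname{Im}(\xi_j^2)}.\tag{21}$$

These distances are positive and tend to zero.

We denote by $d(z)$ the number of indices $j$ with $z_j=z$. For odd $N$ the function $V$ has $d(z)$ real zeros. For even $N$ it is an odd function and has $1+2d(z)$ real zeros. Equations (10), (16) and (20) now give our main result, valid for every $z>0$:

$$\boxed{\,Q(z)=Q_*+N\,d(z).\,}\tag{22}$$

The rule (18) thus holds whenever $z$ is not one of the $z_j$. This includes the far field, where $a$ is real. In each of the planes $z=z_j$ the rule fails, so the paraxial strength is not conserved at all distances.

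The first zeros tabulated in [12] give the following planes.

| $N$ | $\xi_1$ | $z_1/z_R$ | $\xi_2$ | $z_2/z_R$ |
|---|---|---|---|---|
| odd | $-1.3548+1.9915i$ | 0.395 | $-2.1770+2.6911i$ | 0.214 |
| even | $-1.4506+1.8809i$ | 0.263 | $-2.2447+2.6166i$ | 0.154 |

On a circle of finite radius $\rho$ each exceptional plane broadens into an interval. To see this we let $\rho\to\infty$ with $(z-z_j)/\delta$ fixed, and use in Eq. (14) the slightly complex zeros $s_j=-2i\sqrt a\,\xi_j$. For even $N$ we also include $-s_j$ and $0$. Equation (15) remains valid, as explained at the end of Appendix B.

By Eq. (20), the ellipse belonging to $s_j$ encloses the origin when $|\operatorname{Im}s_j|<2\delta\operatorname{Re}a$, to leading order. At $z=z_j$ we have

$$\operatorname{Im}\frac{ds_j}{dz}=\frac{s_jk\operatorname{Re}a}{4z^2|a|^2}.$$

The zero $\xi_j$ therefore adds $N$ to the charge inside the circle for $|z-z_j|<\Delta z_j$, where

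$$\frac{\Delta z_j}{z_R}\sim\frac{\sqrt2\,\zeta_j^{3/2}(1+\zeta_j^2)^{3/4}}{|\xi_j|}\;M\,\frac{\ln(\rho/w_0)}{\rho/w_0},\qquad\zeta_j=\frac{z_j}{z_R}.\tag{23}$$

For the first plane with odd $N$ the numerical prefactor is 0.16. Equation (23) shows that a net charge $-N$ recedes to infinity as $z$ approaches $z_j$ and returns behind that plane. Escape of vortices at a finite distance is known for superpositions of beams with unequal widths [13]. Here it occurs infinitely often behind a single phase plate.

There is no conflict with the nearest-integer rule of [2, 4], which describes a plane wave or the centre of a wide beam. A plane wave has $\operatorname{Re}a=0$ and does not satisfy our assumptions. For $N=1$ and $M=1.8$, for example, it has $Q=2$, whereas a Gaussian beam of any width has $Q=1$ outside the planes (21).

### 4.2 Non-paraxial regime

The solution with the exact propagation factor $\exp(i\sqrt{k^2-\kappa^2}\,z)$, including the evanescent waves, is the Rayleigh–Sommerfeld integral

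$$\Psi=\frac z{2\pi}\oint d\phi\int_0^\infty dr\;r\,g(r)u(\phi)\left(\frac1R-ik\right)\frac{e^{ikR}}{R^2},\tag{24}$$

where $R^2=\rho^2+r^2-2\rho r\cos(\phi-\varphi)+z^2$.

We fix $z>0$ and let $\rho$ grow. The kernel is bounded, so the region $r>\rho/2$ contributes less than any power of $1/\rho$. In the remaining region $R=\rho-r\cos(\phi-\varphi)+O((r^2+z^2)/\rho)$. As all moments of $|g|$ are finite, we find, uniformly in $\varphi$,

$$\Psi=-\frac{ikz\,e^{ik\rho}}{2\pi\rho^2}\left[F(k,\varphi)+O(1/\rho)\right].\tag{25}$$

Hence $Q(z)=n(k)$ in every plane, provided that $F(k,\varphi)$ has no zero. An expansion on a large ring has been used before to argue that the charge is conserved [14]. Equation (16) allows us to verify the proviso and to find the conserved value.

Let the incident profile be $g(r)=g_1(r/w_0)$, where $g_1$ is real, strictly decreasing and satisfies the assumptions of section 3. Gaussian and super-Gaussian beams are examples. Pairing successive half-periods of the sine shows that

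$$-\operatorname{Im}W(s)=\int_0^\infty g(r)\sin(sr)\,dr>0\qquad(s>0).\tag{26}$$

We also have $W(0)>0$. For odd $N$ there is therefore no real zero of $V$. For even $N$ the only one is $s=0$, where $1/V'(0)=i/\int_0^\infty rg\,dr$. In both cases Eq. (16) gives $n(\kappa)=Q_*$ for large $\kappa$.

By scaling, $n(k)$ depends on $k$ and $w_0$ only through $kw_0$. There is thus a number $K$, depending on $M$, $N$ and $g_1$ but not on $z$, such that

$$\boxed{\,Q(z)=Q_*\quad\text{for all }z>0\text{ whenever }kw_0>K.\,}\tag{27}$$

The exact solution has no exceptional planes. Some condition on the width is necessary, because $F(0,\varphi)=2\pi c_0\int_0^\infty rg\,dr\ne0$ implies that $Q=0$ for sufficiently small $kw_0$.

The derivations of Eqs. (22) and (27) also show that the zeros in any one plane lie in a bounded disc. For these beams the vortex chain at half-integer $M/N$ [2, 4, 11] therefore has finite length, with or without the paraxial approximation.

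### 4.3 Position of the jumps

Near an integer value of $\nu$ the steps are weak, and $n(\kappa)$ may reach $Q_*$ only at very large $\kappa$. We now locate its jumps at large but finite $\kappa$ for the real profiles of section 4.2. With $\kappa=k$ the result describes the total non-paraxial strength. With $\kappa=k\rho/f$ it describes the paraxial charge within a radius $\rho$ in the focal plane of a lens of focal length $f$.

Let $\nu=m_0+\epsilon$, where $m_0\ge1$ is an integer and $\epsilon\to0$ as $\kappa\to\infty$. By Eqs. (4) and (5), $J$ tends uniformly to $2\pi Nm_0(-e^{i\theta})^{m_0}$, which has winding number $Nm_0$. On dividing Eq. (13) by this function, we see that $n(\kappa)-Nm_0$ is the winding number of

$$B=1+\frac{p\sin\pi\epsilon}{\pi Nm_0}\,e^{-im_0\theta}\sum_{l=1}^{N/p}\Big\{\kappa y_lV(\kappa x_l)+M\left[Y(\kappa x_l)-\ln\kappa\right]\Big\}+o(1).\tag{28}$$

Away from the zeros of the $x_l$ we have $B\to1$. Near such a zero we may replace $e^{-im_0\theta}$ and $y_l$ by their values at the zero. The error is $O(\epsilon)$, because $x_l\kappa V(\kappa x_l)$ and $x_l[Y(\kappa x_l)-\ln\kappa]$ are bounded. We also note that $dx_l/d\varphi=y_l$.

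For odd $N$ we put $\epsilon=\eta Nm_0/[\kappa W(0)]$ with fixed $\eta\ne\pm1$. The logarithmic term is then negligible. With $s=\kappa x_l$, there are $N$ zeros of each of two kinds:

$$B=\begin{cases}1+(-1)^{m_0}\eta\,W(s)/W(0)+o(1)&y_l=1,\ e^{i\theta}=-1,\ s\text{ increasing},\\[2pt] 1-\eta\,W(s)/W(0)+o(1)&y_l=-1,\ e^{i\theta}=1,\ s\text{ decreasing}.\end{cases}$$

By Eq. (26), as $s$ increases $W(s)/W(0)$ runs from 0 to 1 through the upper half-plane and returns through the lower one. For real $b$ the curve $1+bW(s)/W(0)$ thus has winding number $-1$ if $b<-1$, and 0 if $b>-1$.

For odd $m_0$ the two kinds of contribution cancel. For even $m_0$ the value of $n/N$ is $m_0-1$ for $\eta<-1$, $m_0$ for $|\eta|<1$, and $m_0+1$ for $\eta>1$.

For even $N$ we put $\epsilon=\eta/(2\ln\kappa)$ with fixed $\eta\ne0,1$. Now $V$ is imaginary and odd, $Y$ is real and even, and $e^{i\theta}=1$ at each of the $N$ zeros. We choose the sign in $s=\pm\kappa x_l$ so that $s$ increases with $\varphi$. Then

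$$B=1+\frac{2\sin\pi\epsilon}{\pi Nm_0}\,\kappa V(s)+\eta\,\frac{Y(s)-\ln\kappa}{\ln\kappa}+o(1).$$

Equations (12) and (26), together with $V'(0)\neq0$, give $|V(s)|\ge\text{const}\,|s|/(1+s^2)$. We distinguish three ranges:

- For $|s|\ge\kappa/\ln^2\kappa$ the real part of $B$ tends to 1.
- For $\kappa^{-1/2}\le|s|\le\kappa/\ln^2\kappa$ the imaginary part diverges with the sign of $-\eta s$.
- For $|s|\le\kappa^{-1/2}$ the real part tends to $1-\eta$.

At each zero $B$ therefore makes one anticlockwise turn if $\eta>1$, and none if $\eta<1$.

To leading order the winding number thus jumps by $N$ at

$$\frac MN-m_0\sim\begin{cases}\pm\dfrac{Nm_0}{\kappa\int_0^\infty g\,dr}&N\text{ odd},\ m_0\text{ even},\\[12pt] \dfrac1{2\ln(\kappa w_0)}&N\text{ even}.\end{cases}\tag{29}$$

The first line gives the separation of the two neighbouring jumps reported in [7]. The second shows that the paraxial rule is approached very slowly for even $N$. For the Gaussian beam of [4], with $\kappa w_0=kw_0=10^4$, the leading terms are $\pm3\times10^{-4}$ for $N=1$ and $m_0=4$, but 0.05 for every even $N$.

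## 5 Conclusion

We have shown that a fractional OAM state determines an integer, the winding number (10), which governs the net vortex charge of beams prepared in that state. The radial profile contributes only through the real zeros of the wave diffracted by the phase steps.

For a paraxial Gaussian beam this gives the total vortex strength for every number of ramps, every non-integer $M/N$ and every propagation distance. The rule of Wen et al. [7, 10] is thereby proved outside the infinite sequence of planes (21) and corrected in those planes. In the non-paraxial regime the rule holds in every plane for sufficiently wide beams with a smooth, rapidly decreasing profile. The jumps are then displaced according to Eq. (29).

Our treatment is scalar, and it assumes an incident beam that does not vanish on the axis and has no hard edge. We have proved that the threshold $K$ in Eq. (27) exists, but we have not given a numerical bound for it.

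## Appendix A: Bounds on the integral $S_\lambda$

The integrand in Eq. (8) depends only on $\sigma+i\theta$. Differentiating with respect to $\theta$ therefore leaves only a boundary term:

$$S_\lambda'(\theta)=\frac{ie^{-i\lambda\theta}}{\sin^2\theta},\qquad\frac{d}{d\theta}\operatorname{Im}S_\lambda=\frac{\cos\lambda\theta}{\sin^2\theta}.\tag{A1}$$

Near zero we have $S_\lambda'=i/\theta^2+O(1/\theta)$, and integration gives property (i). We also have

$$|S_\lambda(\theta)|\le\int_0^\infty\frac{e^{-\lambda\sigma}\,d\sigma}{\sinh^2\sigma+\sin^2\theta}.\tag{A2}$$

In what follows $0<\theta\le\pi/2$.

We first take $\lambda\le1$. At the end of the interval

$$S_\lambda(\pi/2)=-e^{-i\pi\lambda/2}\int_0^\infty\frac{e^{-\lambda\sigma}}{\cosh^2\sigma}\,d\sigma ,$$

and this integral lies strictly between 0 and 1. We integrate Eq. (A1) from $\theta$ to $\pi/2$, using $\cos\lambda\theta\ge\cos(\pi\lambda/2)$, and find

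$$\operatorname{Im}S_\lambda(\theta)<\sin\frac{\pi\lambda}2-\cos\frac{\pi\lambda}2\cot\theta=-\frac{\cos(\theta+\pi\lambda/2)}{\sin\theta}.$$

The first form proves (ii). For $\lambda<1$ the second form shows that $\operatorname{Im}S_\lambda<0$ up to $\theta_1=(1-\lambda)\pi/2$.

For $\theta\ge\theta_1$ we drop the exponential in Eq. (A2) and use $\tanh\sigma$ as the integration variable. This gives

$$|S_\lambda(\theta)|<\frac{\pi-2\theta}{\sin(\pi-2\theta)}\le\frac{\pi\lambda}{\sin\pi\lambda},$$

because $v/\sin v$ increases on $(0,\pi)$. The middle expression is read as 1 at $\theta=\pi/2$. This proves (iii).

We now take $\lambda>1$. If $\sin\theta\ge b/\lambda$, then Eq. (A2), the bound $\sinh\sigma\ge\sigma$ and the Cauchy–Schwarz inequality give

$$|S_\lambda(\theta)|\le\lambda\int_0^\infty\frac{e^{-v}\,dv}{v^2+b^2}\le\lambda\sqrt{\frac{\pi}{8b^3}}.$$

We set $\theta_1=1/(2\lambda)$ and $\theta_2=\pi/(2\lambda)$. Concavity of the sine allows $b=\sin\frac12>0.47$ for $\theta\ge\theta_1$, and $b=1$ for $\theta\ge\theta_2$. Hence

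$$|S_\lambda|<2\lambda\quad(\theta\ge\theta_1),\qquad|S_\lambda|<\tfrac23\lambda\quad(\theta\ge\theta_2).\tag{A3}$$

By Eq. (A1) the imaginary part increases on $(0,\theta_2]$. It is therefore less than $2\lambda/3$ on the whole of $(0,\pi/2]$, which proves (ii).

For $\theta\le\theta_1$ we keep only the increase between $1/(2\lambda)$ and $1/\lambda$:

$$\operatorname{Im}S_\lambda(\theta)<\frac{2\lambda}3-\int_{1/(2\lambda)}^{1/\lambda}\frac{1-\lambda^2v^2/2}{v^2}\,dv=\frac{2\lambda}3-\frac{3\lambda}4<0 .$$

Together with the first bound in Eq. (A3) this proves (iii).

## Appendix B: Uniform convergence of the angular spectrum

To prove Eq. (15) we cover the circle by finitely many closed arcs, on each of which only one of $x_1,\dots,x_{N/p}$ can vanish. Consider one such arc. For every other index $l'$, Eq. (12) shows that $E_{l'}\to1/(ix_{l'})$ uniformly. The terms with index $l'$ in Eq. (13) likewise tend uniformly to their counterparts in Eq. (4).

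We drop the remaining index and put $s=\kappa x$ and $G=\kappa^2F/(2\sin\pi\nu)$. On the arc,

$$\begin{aligned}G&=p\left\{\kappa yV(s)+M[Y(s)-\ln\kappa]\right\}+h(\varphi)+o(1),\\ H&=p\left[\frac y{ix}+M\tilde L(x)\right]+h(\varphi),\end{aligned}\tag{B1}$$

with the same continuous function $h$ in both lines. Here $\tilde L=L$ for odd $N$ and $\tilde L=\operatorname{Re}L$ for even $N$. It remains to show that $G/E\to ixH$ uniformly. We fix $s_*>1$ such that $s_*>|s_j|+1$ for all $j$, and consider two ranges.

For $|s|\ge s_*$ we have $E=\kappa V(s)[1+O(\delta)]$. Equation (12) gives

$$\frac1{\kappa V(s)}=ix+O(1/\kappa),\qquad Y(s)-\ln\kappa=O(\ln\kappa),\qquad x\,[Y(s)-\ln\kappa]=x\tilde L(x)+O(1/\kappa).$$

Substitution in Eq. (B1) yields

$$G/E=py+ix\left[pM\tilde L(x)+h\right]+o(1)=ixH+o(1).$$

For $|s|\le s_*$ we have $x=O(1/\kappa)$ and $y^2=1+O(\kappa^{-2})$, so that $ixH=py+o(1)$. Equations (B1) and (14) become

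$$G=p\kappa y\left[V(s)-\delta y+O(1/\kappa)\right],\qquad E=\kappa\left[V(s)-\delta yT(s)+O(\delta^2)\right],$$

where

$$T(s)=\sum_j\frac{V(s)}{(s-s_j)V'(s_j)}.$$

The function $T$ is smooth and equals 1 at every $s_j$. As these zeros are simple, $|T-1|\le\text{const}\,|V|$ on this range. If there are no zeros the same bound holds, because $|V|$ is then bounded below.

Each square bracket in Eq. (14) has an imaginary part whose modulus is at least a positive constant times $\delta$. It also differs from $s-s_j$ by $O(\delta)$. Its modulus is therefore at least a positive constant times $|s-s_j|+\delta$. It follows that $|E|\ge\text{const}\,\kappa(|V|+\delta)$, and hence

$$\left|\frac GE-py\right|\le\text{const}\,\frac{\delta|V|+\delta^2+1/\kappa}{|V|+\delta}=O(\delta)+O(1/\ln\kappa).\tag{B2}$$

This tends to zero, which completes the proof of Eq. (15).

For Eq. (23) the profile is Gaussian and $z-z_j=O(\delta)$. The bounds (12) and (13) are uniform for $z$ near $z_j$. The function $V$ is entire in $s$ and smooth in $z$, and its zeros remain simple, with $\operatorname{Im}s_j=O(\delta)$. The only step affected is the lower bound on the imaginary parts of the square brackets. This bound holds as long as $|\operatorname{Im}s_j|/\delta$ tends to a limit other than $2\operatorname{Re}a$, which excludes only the two ends of the interval (23).
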